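\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Wb}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\oH}{\mathcal{H}}
\newcommand{\oI}{\mathcal{I}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oV}{\mathcal{V}}
\newcommand{\dd}{{\rm d}}
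\newcommand{\dc}{{\rm d^c}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vep}{\varepsilon}

\title[Universality of random zeros on the hole event]{Universality of random zeros on the hole event for compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fine distribution of zeros of random holomorphic sections conditioned to avoid a smooth domain. Along the boundary of the hole, the zeros converge to a universal determinantal point process. Compact parts of the forbidden set contain only logarithmically many of them, and in the bulk they behave as if there were no hole.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

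\section{Introduction}

Zeros of Gaussian holomorphic functions are very unlikely to avoid a large region. The probability of this event was estimated by Sodin-Tsirelson~\cite{SoTs} in the plane and by Shiffman-Zelditch-Zrebiec~\cite{SZZ} on projective manifolds. Ghosh-Nishry~\cite{GN} then found where the zeros go when the event does occur. A positive proportion of them piles up on the boundary of the hole, and a second, nearly empty region opens around it.

\medskip

In this article, we examine this picture at the scale of individual zeros. We work on compact Riemann surfaces, as in Dinh-Ghosh-Wu~\cite{DGW} and Wu-Xie~\cite{WX}. Our main result is that the conditioning changes the universality class: next to the hole, the zeros have the local statistics of eigenvalues of random matrices.

\medskip

Let $X$ be a compact Riemann surface of genus $g$ with a K\"ahler form $\omega_0$. Let $\oL$ be a Hermitian holomorphic line bundle on $X$ with strictly positive curvature form $\omega$. We assume that $\deg\oL=\int_X\omega=1$. This costs nothing, because a positive line bundle of degree $d$ is the $d$-th power of one of degree $1$. For $s\in H^0(X,\oL^n)$, write $|s|$ for the pointwise norm and set $\|s\|^2:=\int_X|s|^2\omega_0$. This norm defines a Gaussian probability $\bP_n$ on $H^0(X,\oL^n)$. Denote by $Z_s$ the set of zeros of $s$, and by $[Z_s]$ the sum of the $n$ corresponding Dirac masses. Under $\bP_n$, the measure $n^{-1}[Z_s]$ tends to $\omega$~\cite{SZ}. At the scale $n^{-1/2}$, the zeros look like those of the Gaussian entire function~\cite{BSZ}.

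Throughout, the hole $D$ is a non-empty \textbf{connected} open set with \textbf{smooth boundary} such that $\overline D\neq X$. Put
$$H_{n,D}:=\{s\in H^0(X,\oL^n):\ Z_s\cap D=\varnothing\},\qquad \bP_{n,D}:=\bP_n(\,\cdot\mid H_{n,D}).$$

Any probability measure $\mu$ on $X$ can be written as $\omega+\ddc U_\mu$ with $\max U_\mu=0$, where $\ddc=\frac i\pi\partial\overline\partial$. The functional of Zeitouni-Zelditch~\cite{ZZ,Zel},
$$\oI(\mu):=-\int_XU_\mu\,\omega-\int_XU_\mu\,\dd\mu,$$
has a unique minimizer $\nu$ among the probability measures on $X\setminus D$. We write $U:=U_\nu$. By~\cite{DGW}, under $\bP_{n,D}$ the measure $n^{-1}[Z_s]$ tends to $\nu$, and
$$\nu=\nu_{\partial D}+\omega|_S,\qquad S:=\{U=0\}\setminus\overline D,$$
where $\nu_{\partial D}\neq0$ is carried by $\partial D$. We call $S$ the \textit{bulk}. The open set $\{U<0\}$ contains $\partial D$, and its part outside $\overline D$ is the \textit{forbidden set}. Wu-Xie~\cite{WX} proved that $\log\bP_n(H_{n,D})=-n^2\oI(\nu)+O(n\log n)$. See~\cite{Du,NW,Wu} for related results.

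These statements concern the macroscopic scale. They do not tell how the zeros which form $\nu_{\partial D}$ are arranged, nor how empty the forbidden set really is.

\medskip

We will see that $\nu_{\partial D}$ has a smooth positive density. Given $x_0\in\partial D$, we say that a holomorphic coordinate $z=x+iy$ centered at $x_0$ is \textit{normalized} if $\partial/\partial y$ is an outward normal to $D$ at $x_0$, and if the density of $\nu_{\partial D}$ with respect to $\dd x$ equals $1/(2\pi)$ at $x_0$. Let $\Hb$ be the upper half-plane.

\begin{theorem}\label{thm-wall}
Assume that $g=0$ or that $\nu(\partial D)<1$. Let $z$ be a normalized coordinate at a point $x_0\in\partial D$. Then, under $\bP_{n,D}$, the points $n\,z(p)$, where $p$ runs over the zeros of $s$ near $x_0$, converge in law as $n\to\infty$ to the determinantal point process on $\Hb$ whose kernel with respect to the Lebesgue measure is
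\begin{equation}\label{eq-kernel}
\oK(\zeta,\zeta')=\frac1\pi\int_0^1t\,e^{it(\zeta-\overline{\zeta'})}\,\dd t.
\end{equation}
\end{theorem}

The convergence is that of point processes on $\C$. The limit does not depend on the surface, the metrics, the hole or the point $x_0$. It is the edge limit of the eigenvalues of a Haar unitary matrix with one row and one column removed~\cite{ZS}. It also occurs for determinantal Coulomb gases near a hard wall~\cite{CW,Seo}. Those models are determinantal from the start, which is not the case for random zeros. The intensity of the limit at height $y$ is
$$\frac{1-(1+2y)e^{-2y}}{4\pi y^2}.$$
So the boundary layer has width $1/n$ and a polynomial tail. At large heights, $\oK$ approaches the Bergman kernel of $\Hb$, which defines the process of Peres-Vir\'ag~\cite{PV}.

On the sphere, the theorem covers every hole. For $g\geq1$, the hypothesis says that some mass remains in the bulk. It holds, for example, when $D$ lies in a small enough ball. Indeed, $\|U\|_{L^1(\omega)}\leq\oI(\nu)$ is then small by~\cite[Proposition 9.1]{WX}, so $\nu$ is close to $\omega$.

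\medskip

Our second result concerns the forbidden set. It needs no hypothesis on the bulk.

\begin{theorem}\label{thm-forbidden}
Let $K$ be a compact subset of $\{U<0\}$. There are a constant $C_K$ and events $\mathcal B_n$ with $\sum_n\bP_{n,D}(\mathcal B_n)<\infty$, such that every $s\in H_{n,D}\setminus\mathcal B_n$ satisfies
$$\#\{p\in Z_s\cap K:\ \dist(p,D)\geq\delta\}\leq C_K\,\frac{\log n}{\delta}\qquad\text{for all }\,0<\delta\leq1.$$
In particular, outside such events, a given compact subset of the forbidden set contains $O(\log n)$ zeros.
\end{theorem}

The bound given by~\cite{DGW} is $o(n)$. For the Gaussian entire function and a disc of radius $r$, where $r^2$ plays the role of $n$, the error term of~\cite{GN} is $O(r\log^2r)$. That is of the order of $\sqrt n$, up to logarithms.

Our third result says that the bulk does not feel the hole.

\begin{theorem}\label{thm-bulk}
Let $K$ be a compact subset of the interior of $S$, and let $A>0$. A section $s$ with law $\bP_{n,D}$ can be coupled with a section $\widetilde s$ with law $\bP_n$ so that $\sup_K|s-\widetilde s|\leq n^{-A}$ with probability tending to $1$.
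\end{theorem}

By~\cite{BSZ}, the local limit of the conditioned zeros at an interior point of $S$ is therefore the zero set of the Gaussian entire function.

\medskip

Let us describe the ideas of the proofs. An estimate of the hole probability up to a factor $e^{O(n\log n)}$ is too coarse to detect local statistics. We therefore never estimate this probability. Instead we move a few zeros and compare the hole event with itself.

By Zelditch's formula~\cite{Zel}, the joint density of the zeros is a Coulomb interaction divided by a high power of $\|s\|$. Near $\partial D$ and in the forbidden set, a conditioned section is exponentially small. Hence $\|s\|$ depends on the zeros lying there only through the field which they create far away. In a tiny window, this field is almost linear in their positions, and the zeros form a determinantal process. Three difficulties remain.

\begin{itemize}
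\item When $g\geq1$, the Abel-Jacobi equation prevents us from moving zeros freely. It is restored in~\cite{WX} by replacing finitely many points. We need to preserve the measure accurately, so we use a very small flow of the bulk (Section~\ref{sec-resample}).

\smallskip
\item The external field in the window must be identified. We show that a typical configuration satisfies an approximate form of the extremal property of Fekete points (Section~\ref{sec-fekete}). A deterministic iteration then carries the macroscopic information down to the window (Section~\ref{sec-regularity}).

\smallskip
\item The density of zeros does not determine the limit. Replacing $[0,1]$ by $[a,a+1]$ in~\eqref{eq-kernel}, for any $a\geq0$, gives the same number of points per unit length. We prove that $a=0$ by a flux computation which uses Theorem~\ref{thm-bulk} (Sections~\ref{sec-bulk} and~\ref{sec-regularity}).
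\end{itemize}

Several tools come from elsewhere. Conditioning on the points outside a window is a standard device for log-gases~\cite{BEY}, and was used for unconditioned Gaussian zeros in~\cite{GGT}. The barrier in Lemma~\ref{lem-barrier} comes from the thin obstacle problem~\cite{ACS}. The identification of a limit kernel through a Paley-Wiener space is in the spirit of~\cite{CW,Lub}. The proof of Theorem~\ref{thm-forbidden} is a holomorphic counterpart of the averaging method of~\cite{Tho}.

Section~\ref{sec-prelim} collects background material, and Section~\ref{sec-kernel} treats the reproducing kernels. Theorems~\ref{thm-wall} and~\ref{thm-forbidden} are proved in Sections~\ref{sec-wall} and~\ref{sec-forbidden}.

\medskip

We leave three points open. In view of the models in~\cite{BGNW}, we expect the number of zeros in a compact part of the forbidden set to be bounded in probability, but we do not remove the factor $\log n$. Theorem~\ref{thm-wall} does not cover the case $g\geq1$, $\nu(\partial D)=1$. Finally, we treat only compact surfaces, and not the Gaussian entire function itself.

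\medskip

\noindent\textbf{Notations:} The integer $n$ is always large, and $N:=n-g+1=\dim H^0(X,\oL^n)$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $n$ or on the section. We write $\D(a,r)$ for discs in $\C$, $\D_r:=\D(0,r)$, and $\B(a,r)$ for balls in $X$. We set $y_-:=\max(-y,0)$. Integrals over plane sets are taken with respect to the Lebesgue measure.

\section{Preliminaries}\label{sec-prelim}

\subsection{Abel-Jacobi map and quasi-potentials}
Let $\alpha_1,\dots,\alpha_g$ be holomorphic $1$-forms with $\frac i2\int_X\alpha_k\wedge\overline\alpha_l=\delta_{kl}$. Let $\oA:X\to\mathrm{Jac}(X)$ be the Abel-Jacobi map for some base point. Its differential $\dd\oA=(\alpha_1,\dots,\alpha_g)$ is independent of that point. By Abel's theorem, $z_1,\dots,z_n$ are the zeros of a section of $\oL^n$ exactly when $\sum\oA(z_i)$ equals a certain point $\oA(\oL^n)$.

Let $G$ be the Green function of $(X,\omega)$, see~\cite{Lang}. It is symmetric, $\int_XG(p,\cdot)\,\omega=0$, and $G(z,w)-\log|z-w|$ is smooth in any holomorphic chart. Outside the diagonal,
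\begin{equation}\label{eq-green}
\ddc G(p,q)=-\omega(p)-\omega(q)+\frac i2\sum_k\big(\alpha_k(p)\wedge\overline\alpha_k(q)+\alpha_k(q)\wedge\overline\alpha_k(p)\big).
\end{equation}
Put $U'_\mu:=\int G(\cdot,q)\,\dd\mu(q)$, so that $U_\mu=U'_\mu-\max U'_\mu$. For a finite sequence $\bq=(q_i)$ in $X$, put
$$u_\bq:=\sum_iG(\cdot,q_i).$$
We list the zeros of $s$ in a uniformly random order as $\bz=(z_1,\dots,z_n)$. Then
\begin{equation}\label{eq-logs}
\log|s|=u_\bz+\int_X\log|s|\,\omega.
\end{equation}

\subsection{The equilibrium measure}
We use the following results from~\cite[Theorems 1.1, 1.2 and Proposition 3.1]{DGW}; see also~\cite[Section 3]{WX}.

\begin{theorem}[Dinh-Ghosh-Wu]\label{thm-DGW}
The following properties hold.
\begin{enumerate}
\item $\nu=\nu_{\partial D}+\omega|_S$ with $\nu_{\partial D}\neq0$, and $U<0$ on $\partial D$.
\item If $h$ is continuous on $\overline D$, harmonic on $D$, and $h+U\leq0$ on $\overline D$, then $\int h\,\dd\nu_{\partial D}\leq0$.
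\item For independent sections $s_n$ with laws $\bP_{n,D}$, almost surely $n^{-1}[Z_{s_n}]\to\nu$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem-density}
The measure $\nu_{\partial D}$ has a smooth positive density with respect to arc length. The function $U$ is continuous, and $\omega(\partial S)=0$.
\end{lemma}

\begin{proof}
The set $E:=\{U=0\}\cap\overline D$ is compact and contained in $D$. Let $h$ be continuous on $\overline D$ and harmonic on $D$. If $h<0$ on $E$, then $\delta h+U\leq0$ for small $\delta>0$, since $U$ is upper semicontinuous. Hence $\int h\,\dd\nu_{\partial D}\leq0$. It follows that $E\neq\varnothing$ and that, for every $h$,
$$\int h\,\dd\nu_{\partial D}\leq\nu(\partial D)\max_Eh.$$
By the Hahn-Banach theorem, there is a positive measure on $E$ giving the same integral as $\nu_{\partial D}$ to each $h$. The density of $\nu_{\partial D}$ is the integral of the Poisson kernel of $D$ against this measure. So it is smooth and positive, and $U$ is continuous.

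Outside $\overline D$, the function $v:=-U\geq0$ solves the obstacle equation $\ddc v=\mathbf 1_{\{v>0\}}\omega$. Its free boundary is locally porous~\cite{KKPS}, and hence has zero area.
\end{proof}

A sequence $\bq$ of at most $n$ points is called \textit{$\vep$-typical} if
$$\sup_{\|f\|_{\mathcal C^1}\leq1}\Big|\frac1n\sum_if(q_i)-\int f\,\dd\nu\Big|<\vep.$$
By Theorem~\ref{thm-DGW}(3) and the second Borel-Cantelli lemma, for every $\vep>0$,
\begin{equation}\label{eq-typical}
\sum_n\bP_{n,D}(\bz\text{ is not $\vep$-typical})<\infty.
\end{equation}

\begin{lemma}\label{lem-small}
For every compact set $K\subset\{U<0\}$ there are $\vep,c>0$ such that, for large $n$, every $\vep$-typical $\bq$ satisfies
$$\max_Ke^{2u_\bq}\leq e^{-cn}\int_{X\setminus K}e^{2u_\bq}\,\omega_0.$$
\end{lemma}

\begin{proof}
Take $c:=-\max_KU$. It suffices to check the inequality eventually along any sequence for which $n\to\infty$ and $n^{-1}\sum\delta_{q_i}\to\nu$. Then $n^{-1}u_\bq\to U'_\nu$ in $L^1$. Hartogs' lemma gives $\max_Kn^{-1}u_\bq\leq\max U'_\nu-c+o(1)$. Jensen's inequality on small balls around a maximum point of $U$ shows that the integral is at least $\exp(2n\max U'_\nu-o(n))$.
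\end{proof}

\subsection{Density of zeros}
The form $\beta:=\frac i2\sum\alpha_k\wedge\overline\alpha_k$ has mass $g$. So $2\beta-2(2-g)\omega$ has mass $4g-4$, and there is a smooth positive area form $\theta$ whose local densities satisfy
$$\ddc\log\theta=2\beta-2(2-g)\omega.$$
For $k\leq n$, let $\Sigma_k\subset X^k$ be the fiber of the map $\bq\mapsto\sum\oA(q_i)$ over $\oA(\oL^n)$. Where this map is a submersion, let $\lambda_k$ be the measure on $\Sigma_k$ obtained by dividing $\theta^{\otimes k}$ by the Haar volume form of $\mathrm{Jac}(X)$. If $g=0$, then $\Sigma_k=X^k$ and $\lambda_k=\theta^{\otimes k}$. The next statement is a symmetric form of Zelditch's formula~\cite{Zel}. We include a short proof.

\begin{proposition}\label{prop-formula}
Under $\bP_n$, the law of $\bz$ is a constant multiple of
\begin{equation}\label{eq-formula}
\exp\Big(\sum_{i\neq k}G(z_i,z_k)\Big)\Big(\int_Xe^{2u_\bz}\omega_0\Big)^{-N}\lambda_n .
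\end{equation}
\end{proposition}

\begin{proof}
The Vandermonde determinant is the Jacobian of the elementary symmetric functions. Moreover, for $n\geq2g-1$, the Abel-Jacobi map is a submersion on the $n$-th symmetric product of $X$. Hence~\eqref{eq-formula} descends to a continuous positive volume form on $\P H^0(X,\oL^n)$.

We compute $\ddc\log$ of its density where the zeros are distinct. Since $\sum_i\alpha_k(z_i)=0$ on $\Sigma_n$, equation~\eqref{eq-green} shows that the first factor contributes $-2\sum_i((n-1)\omega+\beta)(z_i)$. The Poincar\'e-Lelong formula gives $\ddc\int_X\log|s|\,\omega=\sum_i\omega(z_i)$ for any local holomorphic lift $s$. So by~\eqref{eq-logs}, the second factor contributes $-2N\ddc\log\|s\|+2N\sum_i\omega(z_i)$. The third contributes $\sum_i\ddc\log\theta(z_i)$.

The sum is $-2N\ddc\log\|s\|$, as for the Fubini-Study volume form. The logarithm of the quotient of the two volume forms is thus continuous, and pluriharmonic outside a hypersurface. It is therefore constant.
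\end{proof}

\begin{lemma}\label{lem-kacrice}
Let $2g\leq j\leq n$. Under $\bP_n$, condition on $\bq=(z_{j+1},\dots,z_n)$. The sections vanishing on $\bq$ form a space of dimension $j-g+1$. On any affine hyperplane of this space which avoids $0$, the law of $[s]$ has a density proportional to
$$|\mathcal R(\sigma)|^2\,\|\sigma\|^{-2N},\qquad\mathcal R(\sigma):=\prod_l\sigma'(q_l),$$
where the derivatives are taken in fixed local trivializations.
\end{lemma}

\begin{proof}
Evaluation at $n-j$ distinct points is surjective by the Riemann-Roch theorem. By the coarea (Kac-Rice) formula, the conditional density of $s$ on its kernel is proportional to $|\mathcal R(s)|^2e^{-\|s\|^2}$. Now integrate along the complex lines through $0$, using that $\mathcal R$ is homogeneous of degree $n-j$.
\end{proof}

\section{Resampling the zeros near the boundary}\label{sec-resample}

In Sections~\ref{sec-resample}--\ref{sec-wall}, we assume that $g=0$ or $\nu(\partial D)<1$. Fix an open neighborhood $\oV$ of $\partial D$ with $\overline\oV\subset\{U<0\}$. For a section $s\neq0$, let $\mu_s$ be the probability measure proportional to $|s|^2\omega_0$ on $X\setminus\oV$.

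\subsection{A flow in the bulk}
When $g=0$, the parameter $t$, the maps $M$ and $\mathsf a$, and the form $\eta_s$ below should be omitted. When $g\geq1$, the interior of $S$ is non-empty by Lemma~\ref{lem-density}. A non-zero real harmonic $1$-form cannot vanish on an open set. So there are tangent vectors at $2g$ distinct interior points of $S$ whose images by $\dd\oA$ form a real basis of $\C^g$. Using bump functions, we get smooth vector fields $\xi_1,\dots,\xi_{2g}$ with disjoint supports in $S$, such that the map
$$M_\nu:\R^{2g}\to\C^g,\qquad t\mapsto\sum_at_a\int\dd\oA(\xi_a)\,\dd\nu$$
is invertible. These fields commute. Their flows define an action $\Phi_t$ of $\R^{2g}$ on $X$ which fixes every point of $D\cup\oV$. Write $\Phi_t^*\theta=J_t\,\theta$.

For a sequence $\bq$, define $M(\bq)$ like $M_\nu$, with $\sum\delta_{q_i}$ in place of $\nu$. Put
$$\mathsf a_\bq(t):=\sum_i\int_{q_i}^{\Phi_t(q_i)}\dd\oA\in\C^g,$$
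where we integrate along the flow. The differential of $\mathsf a_\bq$ at $t$ is $M(\Phi_t\bq)$. Fix $\vep,t_0>0$ so small that Lemma~\ref{lem-small} applies to $\overline\oV$ and to $2\vep$-typical sequences, and that
\begin{equation}\label{eq-M}
\|n^{-1}M(\Phi_t\bq)-M_\nu\|\leq\tfrac12\|M_\nu^{-1}\|^{-1}\qquad\text{for $\bq$ $2\vep$-typical and $|t|\leq t_0$}.
\end{equation}
Then $\mathsf a_\bq$ is injective on $\{|t|\leq t_0\}$, and its image contains a ball centered at $0$ of radius $\gtrsim n$.

For $2\vep$-typical $\bz$ and $|t|\leq t_0$, put
\begin{align*}
L(\bz,t):={}&\sum_{i\neq k}G(\Phi_tz_i,\Phi_tz_k)-N\log\int_{X\setminus\oV}e^{2u_{\Phi_t\bz}}\omega_0\\
&+\sum_i\log J_t(z_i)-\log|\det M(\Phi_t\bz)|.
\end{align*}
The first two $t$-derivatives of $G(\Phi_tp,\Phi_tq)$ are bounded uniformly in $p\neq q$. A change of variables gives
\begin{equation}\label{eq-change}
\int_{X\setminus\oV}e^{2u_{\Phi_t\bz}}\omega_0=\int_{X\setminus\oV}\exp\Big(2\sum_iG(\Phi_tw,\Phi_tz_i)\Big)\,\Phi_t^*\omega_0(w).
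\end{equation}
The first derivatives of the logarithm of such an integral are averages of the first derivatives of the logarithm of the integrand. Its second derivatives are averages of second derivatives, plus covariances of first derivatives. Therefore
\begin{equation}\label{eq-Lt}
|\partial_tL|\lesssim n^2,\qquad|\partial_t^2L|\lesssim n^3.
\end{equation}
If $\bz$ is the sequence of zeros of $s$, we set
$$\eta_s:=-\tfrac12\,\partial_tL(\bz,0)\circ M(\bz)^{-1}\circ\dd\oA.$$
This is a real harmonic $1$-form on $X$ of norm $O(n)$.

\subsection{The effective potential}
A \textit{boundary chart} is a normalized coordinate $z=x+iy$ at a point of $\partial D$, defined near a disc $\overline\D_{3r}\subset\oV$, in which
$$D=\{y<\gamma(x)\},\qquad\gamma(x)=O(x^{10}),\qquad|\gamma'|\leq1/10.$$
To obtain one, invert the Taylor polynomial of order $9$ of a suitable parametrization of $\partial D$. Changes of coordinate tangent to the identity do not affect Theorem~\ref{thm-wall}. So we may assume that its coordinate is a boundary chart. We fix finitely many boundary charts, including this one, whose discs $\D_{r/2}$ cover $\partial D$.

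In such a chart, let $Q_\bq(z):=\prod_{q_i\in\D_{3r}}(z-q_i)$. If the zeros $\bz$ of $s$ are $2\vep$-typical, define the \textit{effective potential} $\Psi_s$ and the function $h_s$ by
\begin{equation}\label{eq-Psi}
\Psi_s(z):=u_\bz(z)-nU'_{\mu_s}(z)+\int_0^z\eta_s=\log|Q_\bz(z)|+h_s(z).
\end{equation}
Then $h_s$ is harmonic, and its $\mathcal C^2$ norm on $\D_{2r}$ is $O(n)$.

\begin{proposition}\label{prop-resample}
Fix a boundary chart and $1\leq j\leq\sqrt n$. Write $\bp:=(z_1,\dots,z_j)$. There are an event $\mathcal G_j$ with
$$\{\bp\in\D_{2r}^j,\ \bz\text{ is $\vep/2$-typical}\}\subset\mathcal G_j\subset\{\bp\in\D_{2r}^j,\ \bz\text{ is $2\vep$-typical}\}$$
and a random sequence $\bq$ defined on $\mathcal G_j$, having the same points in $\oV$ as $(z_{j+1},\dots,z_n)$, with the following property. Under $\bP_{n,D}$, given $\mathcal G_j$ and $\bq$, the density of $\bp$ on $(\D_{2r}\setminus D)^j$ is proportional to
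\begin{equation}\label{eq-conditional}
(1+o(1))\prod_{i<k}|p_i-p_k|^2\prod_i|Q_\bq(p_i)|^2\;e^{F_\bq(\bp)} .
\end{equation}
Here the $o(1)$ is uniform, $F_\bq$ is smooth and symmetric on $\D_{2r}^j$, and
\begin{equation}\label{eq-F}
|\nabla_i\nabla_kF_\bq|\lesssim n,\qquad\nabla_iF_\bq(\bp)=2\nabla h_s(p_i)+O(1),
\end{equation}
where $\nabla_i$ is the gradient in $p_i$, and $[s]$ is the section determined by $(\bp,\bq)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Take the center of the chart as base point of $\oA$, and lift $\oA$ to $\C^g$ on the chart. For $\bp\in\D_{2r}^j$ and $\vep$-typical $\bq\in X^{n-j}$, let $t=t(\bp,\bq)$ be the solution of
\begin{equation}\label{eq-t}
\mathsf a_\bq(t)=-\sum_i\oA(p_i),\qquad|t|\leq t_0.
\end{equation}
It satisfies $|t|\lesssim n^{-1/2}$. If $\bq\in\Sigma_{n-j}$, then $\Theta(\bp,\bq):=(\bp,\Phi_t\bq)$ belongs to $\Sigma_n$ and is $2\vep$-typical.

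We recover $t$, and hence $\bq$, from $\bq':=\Phi_t\bq$ by solving $\mathsf a_{\bq'}(-t)=\sum\oA(p_i)$. So $\Theta$ is injective, and its image $\mathcal G_j$ satisfies the stated inclusions. Note that $\Theta(\bp,\bq)$ avoids $D$ exactly when $\bp$ and $\bq$ do.

\smallskip\noindent
{\bf Step 2.} Fix $\bp$. The map $\bq\mapsto\Phi_{t(\bq)}\bq$ translates $\sum\oA(q_i)$ by a constant. Its Jacobian for the measures on the fibers is therefore its Jacobian for $\theta^{\otimes(n-j)}$. Let $\Xi:\R^{2g}\to T_\bq X^{n-j}$ be the infinitesimal action. The differential of our map is $\dd\Phi_t\circ(I+\Xi\circ\dd t)$, and $\det(I+\Xi\circ\dd t)=\det(I+\dd t\circ\Xi)$.

By~\eqref{eq-t}, the quantity $\mathsf a_\bq(t'+t(\Phi_{t'}\bq))-\mathsf a_\bq(t')$ does not depend on $t'$. Differentiating it at $t'=0$ gives $M(\Phi_t\bq)(I+\dd t\circ\Xi)=M(\bq)$. So the Jacobian equals
$$\prod_iJ_t(q_i)\cdot\frac{|\det M(\bq)|}{|\det M(\Phi_t\bq)|}.$$
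By Lemma~\ref{lem-small}, replacing $\int_X$ by $\int_{X\setminus\oV}$ in~\eqref{eq-formula} changes the density on $\mathcal G_j$ by a factor $1+o(1)$. Hence, given $\bq$, the density of $\bp$ is proportional to
$$(1+o(1))\,e^{L((\bp,\bq),\,t(\bp,\bq))}\prod_i\theta(p_i).$$
Let $L_0(\bp,t)$ be $L((\bp,\bq),t)+\sum_i\log\theta(p_i)$ minus the logarithm of the two products in~\eqref{eq-conditional}. This function is smooth. We obtain~\eqref{eq-conditional} with $F_\bq(\bp):=L_0(\bp,t(\bp,\bq))$.

\smallskip\noindent
{\bf Step 3.} In~\eqref{eq-change}, the points $p_i$ stay away from the domain of integration. The argument for~\eqref{eq-Lt} thus also gives
$$|\nabla_i\nabla_kL_0|\lesssim n,\qquad|\nabla_i\partial_tL_0|\lesssim n^2.$$
From~\eqref{eq-M} and~\eqref{eq-t} we get
$$\nabla_it=-M(\Phi_t\bq)^{-1}\dd\oA(p_i)=O(1/n),\qquad\nabla_i\nabla_kt=O(1/n).$$
With~\eqref{eq-Lt}, the chain rule yields the first estimate in~\eqref{eq-F}.

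For the second one, let $\bz=\Theta(\bp,\bq)$. Then $\partial_tL_0(\bp,t)=\partial_tL(\bz,0)$, so $\partial_tL_0\cdot\nabla_it=2\eta_s(p_i)$. Moreover, $\nabla_iL_0$ is the gradient at $p_i$ of
$$2\sum_{k\neq i}\big(G(z,z_k)-\mathbf 1_{\D_{3r}}(z_k)\log|z-z_k|\big)-2NU'_{\mu_s}(z)+\log\theta(z).$$
We compare this with~\eqref{eq-Psi}. The missing term $k=i$, the difference $N-n$ and the term $\log\theta$ each contribute $O(1)$.
\end{proof}

\section{A Fekete type inequality}\label{sec-fekete}

A Fekete point maximizes a weighted product of its distances to the other points. We now prove an approximate local version of this property for the conditioned zeros.

\begin{lemma}\label{lem-markov}
Let $\Delta\subset\C$ be a closed equilateral triangle of side $1/n$, and let $Q$ be a polynomial of degree at most $n$. Then $|Q(z)|^2\lesssim n^6\int_\Delta|Q|^2$ whenever $\dist(z,\Delta)\leq n^{-3}$.
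\end{lemma}

\begin{proof}
Markov's inequality on segments gives $\max_\Delta|Q'|\leq4n^3\max_\Delta|Q|$. By iteration and Taylor's formula, $|Q(z)|\leq e^4\max_\Delta|Q|$. Also, $|Q|\geq\frac12\max_\Delta|Q|$ at the points of $\Delta$ within $n^{-3}/8$ of a maximum point.
\end{proof}

From now on, we set
$$\tau:=n^{-8},\qquad\ell:=n^{-9/10},\qquad W:=i\tau+(\D_\ell\cap\Hb).$$
In a boundary chart, $|\gamma(x)|\lesssim n^{-9}$ for $|x|\leq2\ell$. So the half-disc $W$ lies outside $D$. It will be our window.

Let $\phi_s(z)$ be the mean of $n^{-1}\Psi_s$ over the circle $\partial\D(z,\tau)$. This function is continuous and subharmonic. It is harmonic outside the union $T_s$ of the circles of radius $\tau$ centered at the zeros.

\begin{proposition}\label{prop-fekete}
There is a constant $C$ such that, with $\bP_{n,D}$-probability tending to $1$, the following holds in each of our boundary charts.
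\begin{enumerate}
\item The zeros in $\D_{3r/2}$ are at distance at least $3\tau$ from $\partial D\cup\partial W$.
\item For all $w\in T_s\cap\overline\D_r$ and $z\in\overline\D_r\setminus D$,
\begin{equation}\label{eq-fekete}
\phi_s(z)\leq\phi_s(w)+C|z-w|^2+C\,\frac{\log n}n.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop-resample} with $j=1$. Let $f$ be the multiple of $|Q_\bq|^2e^{F_\bq}$ with integral $1$ on $\D_{2r}\setminus D$. Given $\mathcal G_1$ and $\bq$, the zero $p=z_1$ has density $(1+o(1))f$. Since $F_\bq$ is $O(n)$-Lipschitz, Lemma~\ref{lem-markov} gives $f(z)\lesssim n^6$ for all $z\in\D_{3r/2}$ within $\tau$ of $\D_{2r}\setminus D$.

Consider the event that $p\in\D_{3r/2}$ and that at least one of the following occurs:
$$f(p)<n^{-2},\qquad\dist(p,\partial D\cup\partial W)<3\tau,\qquad\dist(p,\{Q_\bq=0\})<n\tau.$$
Its conditional probability is $\lesssim n^{-2}+n^6\tau+n^6\cdot n(n\tau)^2\lesssim n^{-2}$. By~\eqref{eq-typical} and a union bound over the $n$ labels, with probability tending to $1$ it occurs for no zero. This gives (1).

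Now let $p\in\D_{3r/2}$ be a zero. We have $f(z)\lesssim n^8f(p)$ for all $z$ as above. By~\eqref{eq-F}, the function $F_\bq-2h_s$ has gradient $O(1)$ at $p$ and Hessian $O(n)$. Taking logarithms and using $\log|z-p|\leq O(1)$, we find
$$\Psi_s(z)\leq\log|Q_\bq(p)|+h_s(p)+O(n|z-p|^2+\log n).$$
By averaging, the same bound holds for $n\phi_s(z)$ when $z\in\overline\D_r\setminus D$. On the other hand, if $|w-p|=\tau$, then $|Q_\bq(w)|\geq(1-1/n)^n|Q_\bq(p)|$. Hence
$$n\phi_s(w)\geq\Psi_s(w)\geq\log\tau+\log|Q_\bq(p)|+h_s(p)-O(1).$$
The two inequalities give (2).
\end{proof}

A sequence $s_n\in H_{n,D}$, indexed by an infinite set of integers, is called \textit{regular} if $n^{-1}[Z_{s_n}]\to\nu$ and each $s_n$ has the two properties above. There are events of $\bP_{n,D}$-probability tending to $1$ such that every sequence chosen from them is regular.

Given a regular sequence, we can pass to a subsequence along which $\mu_{s_n}\to\mu$ and $n^{-1}\eta_{s_n}\to\eta$. In each chart, $\phi_{s_n}$ then converges in $L^1$ to the continuous function
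\begin{equation}\label{eq-psi}
\psi(z):=U'_\nu(z)-U'_\mu(z)+\int_0^z\eta.
\end{equation}

\begin{lemma}\label{lem-uniform}
The convergence $\phi_{s_n}\to\psi$ is locally uniform on $\D_r$, and
\begin{equation}\label{eq-limit-fekete}
\psi(z)\leq\psi(w)+C|z-w|^2\qquad\text{for }\,w\in\partial D\cap\D_r,\ z\in\D_r\setminus D.
\end{equation}
Moreover, $n^{-1}u_\bz\to U'_\nu$ uniformly on $\overline D$ along every regular sequence.
\end{lemma}

\begin{proof}
The upper bound for $\phi_{s_n}$ follows from Hartogs' lemma. For the lower bound, fix $a\in\D_r$ and $c<\psi(a)$, and let $\delta>0$ be small. For $w\in T_{s_n}\cap\D(a,\delta)$, average~\eqref{eq-fekete} over $z\in\D(w,\delta)\setminus D$, a set of area $\gtrsim\delta^2$. This shows that $\phi_{s_n}(w)>c$ for large $n$. Thus $\min(\phi_{s_n},c)$ is superharmonic on $\D(a,\delta)$. It tends to $c$ in $L^1$, so it is at least $c-o(1)$ on $\D(a,\delta/2)$. This proves the first assertion.

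Every point of $\partial D$ is a limit of zeros by Lemma~\ref{lem-density}. So~\eqref{eq-limit-fekete} follows from~\eqref{eq-fekete}.

On $\partial D\cap\D_r$ we have $n\phi_{s_n}=\Psi_{s_n}$ by Proposition~\ref{prop-fekete}(1). Hence $n^{-1}u_\bz-U'_\nu$ tends to $0$ uniformly on $\partial D$, along our subsequence and therefore along the whole sequence. This function is harmonic on $D$, and the maximum principle ends the proof.
\end{proof}

\section{Zeros in the bulk}\label{sec-bulk}

\begin{proof}[Proof of Theorem~\ref{thm-bulk}]
We may assume that $K\neq\varnothing$. Then $\nu(\partial D)<1$, and the preceding sections apply. We look for a subspace of sections which are negligible on $\overline D$, and whose orthogonal complement is negligible on $K$.

Take a smooth function $0\leq\chi\leq1$ supported in the interior of $S$ and equal to $1$ near $K$. Choose $c>0$ with $c\,\ddc\chi\geq-\omega/2$, and then $0<\delta\leq1/2$ with $\delta\max|U|\leq c/2$. The continuous function
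$$\widetilde U:=(1-\delta)U-c(1-\chi)\leq0$$
vanishes near $K$. It satisfies $\omega+\ddc\widetilde U\geq\delta\omega$ on $X$, and $\widetilde U\leq U-c/2$ on $\overline D$.

Put $\|\sigma\|_*^2:=\int_X|\sigma|^2e^{-2n\widetilde U}\omega_0$. Take a basis of $H^0(X,\oL^n)$ which is orthogonal for both $\|\cdot\|$ and $\|\cdot\|_*$. Let $E'$ be spanned by its elements with $\|\sigma\|_*\leq e^{cn/8}\|\sigma\|$, and $E''$ by the others. The sub-mean value inequality gives $|\sigma|\leq e^{n\widetilde U+o(n)}\|\sigma\|_*$. Therefore
\begin{equation}\label{eq-E1}
|\sigma|\leq e^{n(U-c/4)}\|\sigma\|\quad\text{on }\overline D,\qquad\text{for }\sigma\in E'.
\end{equation}

For $p\in K$, let $k_p$ be the section representing evaluation at $p$ in a unit frame. We have $\|k_p\|\lesssim\sqrt n$, and $|k_p|=O(n^{-\infty})$ at any fixed positive distance from $p$, see~\cite[Section 4.1]{MM}. Multiply $k_p$ by a cut-off function equal to $1$ near $K$ and supported in $\{\widetilde U=0\}$. Correct the result by H\"ormander's estimate with the weight $e^{-2n\widetilde U}$. This gives a holomorphic section $\sigma_p$ with $\|\sigma_p-k_p\|=O(n^{-\infty})$ and $\|\sigma_p\|_*\lesssim\sqrt n$. The component of $\sigma_p$ in $E''$ has norm at most $e^{-cn/8}\|\sigma_p\|_*$. Consequently,
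\begin{equation}\label{eq-E2}
\sup_K|\sigma|=O(n^{-\infty})\,\|\sigma\|\qquad\text{for }\sigma\in E''.
\end{equation}

Write $s=s'+s''$ with $s'\in E'$ and $s''\in E''$. Consider the event
$$\mathcal E:=\{\|s'\|\leq n\}\cap\{|s''|>n\,e^{n(U-c/4)}\text{ on }\overline D\}.$$
By~\eqref{eq-E1}, it is contained in $H_{n,D}$. We claim that $\bP_{n,D}(\mathcal E)\to1$. Since $\|s\|$ is independent of $[s]$, we have $\|s\|^2/n\to1$ in probability under $\bP_{n,D}$. By~\eqref{eq-logs},
$$\log|s|\geq u_\bz-\max u_\bz+\log\|s\|-O(1).$$
Lemma~\ref{lem-uniform} and Hartogs' lemma now show that $|s|\geq e^{n(U-c/8)}$ on $\overline D$ with probability tending to $1$. The claim follows from~\eqref{eq-E1}.

Given $\mathcal E$, the section $s'$ is a standard Gaussian vector in $E'$ conditioned on $\|s'\|\leq n$. So its law under $\bP_{n,D}$ is within $o(1)$ of the standard Gaussian law in total variation. We can therefore couple $s$ and $\widetilde s$ so that their components in $E'$ agree with probability tending to $1$. We conclude by~\eqref{eq-E2}.
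\end{proof}

Let $f$ be continuous with compact support in the interior of $S$. The variable $\int f|\widetilde s|^2\omega_0$ has mean $n\int f\omega+o(n)$, by the diagonal asymptotics of the Bergman kernel~\cite{MM}. Its variance is at most $N\max|f|^2$. Together with Theorem~\ref{thm-bulk} and Lemma~\ref{lem-small}, this shows that
\begin{equation}\label{eq-mass}
\mu_s\longrightarrow\omega\quad\text{weakly on the interior of }S
\end{equation}
in $\bP_{n,D}$-probability. A regular sequence satisfying~\eqref{eq-mass} is called \textit{balanced}. We fix events $\mathcal E_n$ with $\bP_{n,D}(\mathcal E_n)\to1$ such that every sequence $s_n\in\mathcal E_n$ is balanced.

\section{Regularity of the effective potential}\label{sec-regularity}

The goal of this section is to determine the effective potential at the scale of the window.

\begin{proposition}\label{prop-wedge}
For every balanced sequence, in a boundary chart,
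$$\sup_{\D_{3\ell}}|\phi_{s_n}-\phi_{s_n}(0)-y_-|=o(\ell).$$
In particular, $s_n$ has $O(n\ell)$ zeros in $W$.
\end{proposition}

It is enough to prove this along subsequences for which the limit $\psi$ in~\eqref{eq-psi} exists. We start with the macroscopic scale.

\begin{lemma}\label{lem-flux}
One has $\psi(z)=\psi(0)+y_-+O(|z|^2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq-limit-fekete}, $\psi$ is constant along $\partial D$ in each chart. It is harmonic on both sides of $\partial D$, hence smooth up to the boundary from each side. Let $\partial^+\psi$ and $\partial^-\psi$ be its derivatives in the direction of the outward normal of $D$, computed from outside and from inside. Again by~\eqref{eq-limit-fekete}, $\partial^+\psi\leq0$ on all of $\partial D$.

The form $\dc\psi$ is globally defined on $X$. Its differential is $\nu-\mu$, because $\eta$ is harmonic. By Stokes' formula,
$$\frac1{2\pi}\int_{\partial D}\partial^+\psi=(\nu-\mu)(\overline D)=(\mu-\nu)(X\setminus\overline D).$$
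The last quantity is non-negative, by~\eqref{eq-mass} and the equality $\omega(\partial S)=0$. So $\partial^+\psi=0$ everywhere. The jump $\partial^+\psi-\partial^-\psi$ is $2\pi$ times the density of $\nu_{\partial D}$. As the coordinate is normalized, $\partial^-\psi(0)=-1$.
\end{proof}

\begin{lemma}\label{lem-barrier}
There is an absolute constant $\vep_0>0$ with the following property. Let $\gamma$ satisfy $\gamma(0)=\gamma'(0)=0$ and $|\gamma''|\leq\vep_0/\rho$ on $[-\rho,\rho]$. Let $\phi$ be continuous on $\overline\D_\rho$ and harmonic outside a closed set $T\subset\{y\geq\gamma(x)\}$. Suppose that $|\phi-y_-|\leq\vep_0\rho$ on $\overline\D_\rho$, and that $\phi\geq-\kappa$ on $T$ for some $\kappa\geq0$. Then $\phi\geq-\kappa$ on the part of the graph of $\gamma$ lying in $\D_{\rho/2}$.
\end{lemma}

\begin{proof}
Fix a point of this part of the graph. Let $w=w_1+iw_2$ be the Euclidean coordinate centered there whose real axis is tangent to the graph, with $w_2$ pointing upwards. Then $|w_2-y|\lesssim\vep_0\rho$. On $T$ we have $w_2\geq-O(\vep_0)w_1^2/\rho$. Consider, for $|w|\leq\rho/2$, the function
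$$v:=\phi+\kappa+\frac{w_2}2+\frac{w_1^2-w_2^2}{4\rho}.$$
It is harmonic outside $T$. If $\vep_0$ is small, it is non-negative on $T$. On the circle $|w|=\rho/2$,
$$v\geq\frac{|w_2|}2+\frac\rho{16}-\frac{w_2^2}{2\rho}-O(\vep_0\rho)>0.$$
By the minimum principle, $v\geq0$ at $w=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-wedge}]
Write $\phi:=\phi_{s_n}$, $T:=T_{s_n}$, $O_\rho^+:=\D_\rho\setminus\overline D$ and $O^-_\rho:=\D_\rho\cap D$. Suppose that, at some small scale $\rho$,
\begin{equation}\label{eq-flat}
|\phi-c-a^\pm y|\leq\delta\rho\qquad\text{on }O_\rho^\pm,
\end{equation}
where $c,a^+,a^-$ are constants and $\delta+|a^+|+|a^-+1|$ is small compared with $\vep_0$. We show that this estimate improves at a smaller scale.

\smallskip\noindent
{\bf Step 1.} Put $m:=\max_{\overline\D_\rho\setminus D}\phi$ and $\kappa:=C(4\rho^2+\log n/n)$. By~\eqref{eq-fekete}, $\phi\geq m-\kappa$ on $T\cap\overline\D_\rho$. By~\eqref{eq-flat}, we can apply Lemma~\ref{lem-barrier} to $\phi-m$. Thus
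$$m-\kappa\leq\phi\leq m\qquad\text{on }\partial D\cap\D_{\rho/2}.$$
In particular, $|m-c|\leq\delta\rho+\kappa$.

On $O^-_{\rho/2}$, the function $\phi$ is harmonic. On $O^+_{\rho/2}$, let $H$ be the harmonic function with the same boundary values as $\phi$. Then $\phi\leq H\leq m$. The difference $H-\phi$ vanishes on the boundary, is harmonic outside $T$, and is at most $\kappa$ on $T$. So it is at most $\kappa$ everywhere.

Now replace the boundary values on $\partial D$ by $m$, and subtract $m$. We get harmonic functions $H^\pm$ on $O^\pm_{\rho/2}$ which vanish on $\partial D\cap\D_{\rho/2}$ and satisfy $|\phi-m-H^\pm|\leq2\kappa$.

\smallskip\noindent
{\bf Step 2.} Each side of $\partial D$ can be flattened near $0$ by a fixed conformal map, smooth up to the boundary and tangent to the identity at $0$. Its imaginary part $y^\pm=y+O(|z|^2)$ is harmonic and vanishes on $\partial D$. We have $|H^\pm-a^\pm y^\pm|\lesssim\delta\rho+\kappa$. Schwarz reflection then gives numbers $b^\pm$ with
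\begin{equation}\label{eq-slopes}
|b^\pm-a^\pm|\lesssim\delta+\kappa/\rho,\qquad|H^\pm-b^\pm y^\pm|\lesssim(\delta\rho+\kappa)|z|^2/\rho^2\quad\text{on }O^\pm_{\rho/4}.
\end{equation}
Hence there are constants $0<\vartheta<1/4$ and $C'$ such that~\eqref{eq-flat} holds at the scale $\vartheta\rho$, with $(c,a^\pm,\delta)$ replaced by
$$\Big(m,\ b^\pm,\ \frac\delta2+C'\Big(\rho+\frac{\log n}{n\rho}\Big)\Big).$$

\smallskip\noindent
{\bf Step 3.} Fix a small $\rho_0>0$. By Lemmas~\ref{lem-uniform} and~\ref{lem-flux}, for large $n$, estimate~\eqref{eq-flat} holds at the scale $\rho_0$ with $a^+=0$, $a^-=-1$ and $\delta=\delta_0\lesssim\rho_0$. We iterate over the scales $\rho_k:=\vartheta^k\rho_0\geq3\ell$. The errors $\delta_k$ satisfy
$$\sum_k\delta_k\lesssim\sum_k\Big(\rho_k+\frac{\log n}{n\rho_k}\Big)\lesssim\rho_0+\frac{\log n}{n\ell}.$$
By~\eqref{eq-slopes}, the total change of the slopes obeys the same bound. So the smallness assumption persists throughout the iteration. At the last scale we obtain
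$$\sup_{\D_{3\ell}}|\phi-\phi(0)-y_-|\lesssim(\rho_0+o(1))\,\ell.$$
As $\rho_0$ is arbitrary, the first assertion follows. It implies that $\ddc\phi$ has mass $O(\ell)$ on $\D_{2\ell}$, which gives the second one.
\end{proof}

\section{Convergence of reproducing kernels}\label{sec-kernel}

This section is deterministic. We write $\zeta=x+iy$. Let $R=R_n\to\infty$ and $\Wb:=\D_R\cap\Hb$. Let $j=j_n$ be positive integers, and let $E=E_n$ be entire functions without zeros on $\overline\D_R$. Denote by $\oK_n$ the reproducing kernel of
$$\oH_n:=\{PE:\ P\text{ is a polynomial of degree}<j\}\subset L^2(\Wb).$$

\begin{proposition}\label{prop-kernel}
Assume the following.
\begin{enumerate}
\item There are constants $c_n$, and positive measures of mass $j$ on $\overline\Wb$ with continuous logarithmic potentials $v_n$, such that $v_n+\log|E|=c_n+y_-+o(R)$ uniformly on $\overline\D_R$.
\item Uniformly in $f\in\oH_n$, one has $\sup_\Wb|f|\leq e^{o(R)}\|f\|_{L^2(\Wb)}$.
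\end{enumerate}
Then $\oK_n\to\oK$ pointwise on $\Hb\times\Hb$, and the $\oK_n$ are uniformly bounded on bounded sets.
\end{proposition}

Our sign convention is that logarithmic potentials are subharmonic.

\begin{proof}
By the Paley-Wiener theorem, the holomorphic functions in $L^2(\Hb)$ are those of the form
$$f(\zeta)=\int_0^\infty\widehat f(t)e^{it\zeta}\,\dd t,\qquad\|f\|_{L^2(\Hb)}^2=\pi\int_0^\infty|\widehat f(t)|^2\,\frac{\dd t}t<\infty.$$
The subspace $\oH$ where $\widehat f$ is supported in $[0,1]$ has reproducing kernel $\oK$. It contains every entire function $f\in L^2(\Hb)$ with $|f|\lesssim e^{y_-}$.

\smallskip\noindent
{\bf Step 1.} Let $V$ be the weighted extremal function of $\overline\Wb$ with mass $j$ and weight $|E|$, see~\cite[Theorems I.1.3 and I.5.1]{ST}. It is continuous and subharmonic on $\C$, with $V=j\log|\zeta|+O(1)$ at infinity. The function $\varphi:=V+\log|E|$ is non-positive on $\overline\Wb$ and vanishes on the support of $\Delta V$, which is contained in $\overline\Wb$. By the maximum principle, this support lies in $\partial\Wb$.

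Since $y_-=0$ on $\overline\Wb$, assumption (1) gives $v_n-c_n\leq V+o(R)$ on the support of $\Delta V$, and $V\leq v_n-c_n+o(R)$ on that of $\Delta v_n$. By the domination principle~\cite[Theorem II.3.2]{ST}, both inequalities hold on $\C$. So $\varphi=y_-+o(R)$ on $\overline\D_R$. Lemma~\ref{lem-barrier}, with $\gamma=0$ and $\kappa=0$, shows that $\varphi=0$ on $(-R/2,R/2)$. By reflection from each side,
\begin{equation}\label{eq-varphi}
|\varphi-y_-|\leq o(1)|y|\qquad\text{on }\D_{R/3}.
\end{equation}
In particular, on $\D_{R/3}$ the measure $\Delta V$ is $(1+o(1))\,\dd x$ on the real axis.

\smallskip\noindent
{\bf Step 2.} We claim that functions $f\in\oH_n$ of norm at most $1$ are locally uniformly bounded, and that their limits belong to $\oH$.

By (2) and domination, $\log|f|-\varphi\leq\delta R$ for some positive $\delta=\delta_n\to0$. Put
$$m:=\max\Big(0,\ \max_{|x|\leq R/2}\big(\log|f(x)|-16\delta x^2/R\big)\Big).$$
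On each half of $\D_{R/2}\setminus\R$, the function $\log|f|-\varphi$ is subharmonic. The harmonic function $m+16\delta(\Re(\zeta^2)/R+|y|)$ dominates it on the diameter. It also does so on the arc, where it is at least $4\delta R$. Hence
\begin{equation}\label{eq-growth}
\log|f|\leq\varphi+m+16\delta(x^2/R+|y|)\qquad\text{on }\D_{R/2}.
\end{equation}
If $m>0$, it is attained at a point $x_*$ with $|x_*|<R/4$. By~\eqref{eq-varphi} and~\eqref{eq-growth}, $|f|\leq e^3|f(x_*)|$ on $\D(x_*,1)$. Cauchy's estimate then gives $|f|\geq|f(x_*)|/2$ on a disc of fixed radius around $x_*$. Since $f$ has norm at most $1$, we get $|f(x_*)|\lesssim1$, and so $m\lesssim1$. Now~\eqref{eq-growth} gives $|f|\lesssim e^{y_-+o(1)}$ on every compact set, with an absolute implied constant. This proves the claim.

\smallskip\noindent
{\bf Step 3.} We claim that every $f\in\oH$ is at distance $o(1)$ from $\oH_n$ in $L^2(\Wb)$.

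By density, we may assume that $\widehat f$ is smooth with support in $[a,1-a]$, where $0<a\leq1/4$. Then
$$|f(\zeta)|\lesssim(1+|\zeta|)^{-2}e^{y_--a|y|}.$$
Fix $\rho\geq1/a$. Let $\chi$ be a cut-off function supported in $\D_{2\rho}$ and equal to $1$ on $\D_\rho$, with $|\nabla\chi|\lesssim1/\rho$. Define
$$b(\zeta):=\cos\big(x/(2\rho)\big)\,e^{-a|y|}\quad\text{for }|x|\leq\pi\rho,\qquad b(\zeta):=0\quad\text{otherwise}.$$
Then $\Delta b$ is at least $\frac34a^2b$ minus the measure $2a\,\dd x$ on $[-\pi\rho,\pi\rho]$. By Step 1, for large $n$ the function $V+b$ is subharmonic on $\C$, and $\Delta(V+b)\geq\frac38a^2e^{-a|y|}$ on $\D_{2\rho}$.

H\"ormander's estimate for singular weights~\cite{Dem} provides a solution of $\overline\partial w=(f/E)\,\overline\partial\chi$ with
$$\int_\C|w|^2e^{-2V}\lesssim\int_\C|f|^2|\nabla\chi|^2e^{-2\varphi}e^{a|y|}\lesssim\rho^{-2}.$$
Here we used $0\leq b\leq1$. For large $n$, the constants depend only on $f$. The entire function $P:=\chi f/E-w$ belongs to $L^2(e^{-2V})$, so it is a polynomial of degree less than $j$. As $|E|\leq e^{-V}$ on $\Wb$, we have $\|PE-\chi f\|_{L^2(\Wb)}\lesssim1/\rho$. Letting $\rho\to\infty$ proves the claim.

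\smallskip\noindent
{\bf Step 4.} By Step 2, the kernels are uniformly bounded on bounded sets. Fix $\zeta'\in\Hb$. Along a subsequence, $\oK_n(\cdot,\zeta')$ converges locally uniformly to some $k\in\oH$. After multiplication by $\mathbf 1_\Wb$, it also converges weakly in $L^2(\Hb)$. For $f\in\oH$, take approximants $f_n\in\oH_n$ from Step 3. Then
$$\langle f,k\rangle=\lim\,\langle f_n,\oK_n(\cdot,\zeta')\rangle=\lim f_n(\zeta')=f(\zeta').$$
Therefore $k=\oK(\cdot,\zeta')$.
\end{proof}

\section{Zeros along the boundary of the hole}\label{sec-wall}

\begin{proof}[Proof of Theorem~\ref{thm-wall}]
We work in the boundary chart at $x_0$. Let $j$ be the number of zeros in $W$. By Proposition~\ref{prop-wedge}, we have $1\leq j\lesssim n^{1/10}$ on the event $\mathcal E_n$ of Section~\ref{sec-bulk}. By exchangeability, we may label these zeros first.

Apply Proposition~\ref{prop-resample}, and condition on $j$ and $\bq$. The absence of other zeros in $W$ is a condition on $\bq$ alone. So the conditional density of $\bp$ is proportional to the restriction of~\eqref{eq-conditional} to $W^j$. By~\eqref{eq-F} and the symmetry of $F_\bq$, there is a complex number $c_\bq=O(n)$ such that
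$$F_\bq(\bp)=F_\bq(0)+2\Re\Big(c_\bq\sum_ip_i\Big)+O(nj^2\ell^2)\qquad\text{on }W^j.$$
The error is $O(n^{-3/5})$. Put $E_\bq(z):=Q_\bq(z)e^{c_\bq z}$. Up to $o(1)$ in total variation, $\bp$ thus has a density proportional to
$$\prod_{i<k}|p_i-p_k|^2\prod_i|E_\bq(p_i)|^2\qquad\text{on }W^j.$$
This is the determinantal process associated with the subspace $\{PE_\bq:\deg P<j\}$ of $L^2(W)$.

Now take any sequence $s=s_n\in\mathcal E_n$, with its data $j,\bp,\bq$. We check the hypotheses of Proposition~\ref{prop-kernel} in the variable $\zeta=n(z-i\tau)$, with $R=n\ell=n^{1/10}$.

Every point of $\overline W$ lies in an equilateral triangle of side $1/n$ contained in $\overline W$. So hypothesis (2) follows from Lemma~\ref{lem-markov} and the bound $c_\bq=O(n)$.

By Proposition~\ref{prop-fekete}(1), $E_\bq$ has no zeros on $\overline\D(i\tau,\ell+\tau)$, and the circles $\partial\D(p_k,\tau)$ lie in $W$. By~\eqref{eq-F}, the function $h_s(z)-\Re(c_\bq z)$ has gradient $O(nj\ell)=O(n^{1/5})$ on $\D_{2\ell}$. Its oscillation there is thus $o(1)$. From~\eqref{eq-Psi}, we get on $\overline\D(i\tau,\ell)$ that
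$$\sum_{k=1}^j\log\max(|z-p_k|,\tau)+\log|E_\bq(z)|=n\phi_s(z)+\mathrm{const}+o(1).$$
The sum is a continuous logarithmic potential of mass $j$. Hence hypothesis (1) follows from Proposition~\ref{prop-wedge}.

By Proposition~\ref{prop-kernel}, the rescaled kernels converge to $\oK$, boundedly on bounded sets. Expand the Laplace functionals as Fredholm series. Hadamard's inequality and dominated convergence show that they converge, for every non-negative continuous test function with compact support in $\C$. Since the sequence $s_n$ was arbitrary, the convergence is uniform on $\mathcal E_n$.

It remains to average over $j$ and $\bq$. Note that $\bP_{n,D}(\mathcal E_n)\to1$, that $n\tau\to0$, and that on $\mathcal E_n$ all the zeros in $\D(i\tau,\ell)$ belong to $W$. This completes the proof.
\end{proof}

\section{Zeros in the forbidden set}\label{sec-forbidden}

This section uses only Section~\ref{sec-prelim}. Fix a compact set $K\subset\{U<0\}$. Choose a small $R_0>0$ such that the closed $2R_0$-neighborhood $K'$ of $K$ lies in $\{U<0\}$. Let $\vep$ be given by Lemma~\ref{lem-small} for $K'$. We show that a cluster of many zeros can be spread out with almost no change in the norm of the section, and with a large gain in volume.

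\begin{proposition}\label{prop-cluster}
There is a constant $0<c_0<1/4$ with the following property. Let $a\in K$ and $0<R\leq\min(R_0,\dist(a,D))$. Put $j:=\lceil6\log n\rceil$. Then, uniformly in $a$ and $R$,
$$\bP_{n,D}\big(\bz\text{ is $\vep/2$-typical and has at least $j$ points in }\B(a,c_0R)\big)\lesssim e^{-j^2/3}.$$
\end{proposition}

\begin{proof}
{\bf Step 1.} Put $r:=c_0R$. Condition on an $\vep$-typical $\bq=(z_{j+1},\dots,z_n)$ which avoids $D$. We estimate the conditional probability that $z_1,\dots,z_j\in\B(a,r)$. We may assume that some section $\sigma_0$ has zeros $(\bp,\bq)$ with $\bp\in\B(a,r)^j$. Normalize it by $|\sigma_0|=e^{u_\bp+u_\bq}$. The sections vanishing on $\bq$ are the $f\sigma_0$, where $f$ is a meromorphic function with poles bounded by $\bp$.

Fix a point $b$ with $U(b)=0$, so that $b\notin K'$. We use the affine hyperplane $\{f(b)=1\}$. By Lemma~\ref{lem-kacrice}, the conditional density on it is proportional to the restriction to the hole event of
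$$\varpi(f):=|\mathcal R(f\sigma_0)|^2\,\|f\sigma_0\|^{-2N}.$$
Let $\mathcal C$ be the set of those $f$ in this hyperplane for which the $j$ zeros of $f\sigma_0$ other than $\bq$ lie in $\B(a,r)$. The difference $G(z,p)-G(z,p')$ is uniformly bounded for $p,p'\in\B(a,r)$ and $z\notin\B(a,2r)$. Hence
\begin{equation}\label{eq-fbound}
e^{-C_1j}\leq|f|\leq e^{C_1j}\quad\text{outside }\B(a,2r),\qquad\text{for }f\in\mathcal C,
\end{equation}
where $C_1$ does not depend on $c_0$.

\smallskip\noindent
{\bf Step 2.} Put $k:=\lceil j/2\rceil$. Let $Y$ be the space of meromorphic functions with poles bounded by $\bp$ which vanish to order at least $k$ at $b$. Then $\dim Y\geq j-g+1-k\geq j/3$. For $w\in Y$, write $\|w\|_\rho$ for the supremum of $|w|$ outside $\B(a,\rho)$.

The function $\log|w|+kG(\cdot,a)-kG(\cdot,b)$ is subharmonic outside $\overline\B(a,r)$. The maximum principle gives
$$\|w\|_R\leq(C_2c_0)^k\|w\|_{2r},$$
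with $C_2$ independent of $c_0$. Consider the convex body
$$Y_0:=\{w\in Y:\ \|w\|_R\leq e^{-C_1j}/n\}.$$
Suppose that two elements of $\mathcal C$ differ by $w\in Y$. By~\eqref{eq-fbound}, $\|w\|_R\leq2e^{C_1j}(C_2c_0)^k$. We fix $c_0$ so small that this forces $w\in ne^{-j}Y_0\subset e^{-5j/6}Y_0$. Therefore, for every $f$ in the hyperplane,
\begin{equation}\label{eq-volume}
\Vol\{w\in Y:\ f-w\in\mathcal C\}\leq e^{-5j^2/9}\Vol(Y_0).
\end{equation}

\smallskip\noindent
{\bf Step 3.} Let $f\in\mathcal C$ and $w\in Y_0$. Outside $\B(a,R)$, we have $|w|\leq|f|/n$. In particular, $(f+w)\sigma_0$ belongs to $H_{n,D}$.

The function $\log|w|+u_\bp$ is $j\omega$-subharmonic, and it is at most $O(j)$ on $\partial\B(a,R)$. By the maximum principle, it is at most $O(j)$ on this ball. So $|w\sigma_0|\leq e^{O(j)}e^{u_\bq}$ there. On the other hand, $|f\sigma_0|\geq e^{-O(j)}e^{u_\bq}$ outside $K'$. Lemma~\ref{lem-small} now yields $\|w\sigma_0\|\leq2\|f\sigma_0\|/n$. It follows that
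$$\|(f+w)\sigma_0\|^{-2N}\gtrsim\|f\sigma_0\|^{-2N}.$$
The function $|\mathcal R|^2$ is plurisubharmonic, and $Y_0$ is invariant under multiplication by complex numbers of modulus one. Hence
$$\varpi(f)\lesssim\frac1{\Vol(Y_0)}\int_{Y_0}\varpi(f+w)\,\dd w.$$
Integrate over $f\in\mathcal C$. By Fubini's theorem and~\eqref{eq-volume},
$$\int_{\mathcal C}\varpi\lesssim e^{-5j^2/9}\int_{\{f\sigma_0\in H_{n,D}\}}\varpi.$$
So the conditional probability in Step 1 is $\lesssim e^{-5j^2/9}$.

Finally, removing $j$ points from an $\vep/2$-typical sequence leaves an $\vep$-typical one. We conclude by summing over the $\binom nj\leq e^{j^2/6}$ choices of labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-forbidden}]
The bound is trivial for $\delta\leq1/n$. Take a Whitney covering of $\{a\in K:\dist(a,D)\geq1/n\}$ by balls $\B(a,c_0R)$ with $a\in K$ and $R=\min(R_0,\dist(a,D))$. Since $\partial D$ is smooth, it consists of $O(n)$ balls, and only $O(1/\delta)$ of them meet $\{\dist(\cdot,D)\geq\delta\}$.

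Let $\mathcal B_n$ be the event that one of these balls contains at least $\lceil6\log n\rceil$ zeros. By~\eqref{eq-typical} and Proposition~\ref{prop-cluster}, the probabilities $\bP_{n,D}(\mathcal B_n)$ are summable. Outside $\mathcal B_n$, the required bound holds for every $\delta$.
\end{proof}

\end{document}
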